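# Compressible self-gravitating planets settle into spherical layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of a viscous, compressible, materially inhomogeneous fluid moving in its own gravitational field. In a three-dimensional ball with equipotential boundary, every finite-energy weak solution converges to a single hydrostatic state, and this state is spherically symmetric. No symmetry, smallness or continuity of the data is assumed, and the contrast between the materials is arbitrary. The main tool is a stability estimate for Lichtenstein's symmetry theorem which needs no equation of state: the non-spherical part of the potential is bounded linearly by the force that the pressure cannot balance. The same estimate gives convergence to a spherical state for incompressible creeping flow in the whole space with the Newtonian potential.

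## 1. Introduction

Planets and large moons are assembled from irregular pieces of very different composition, yet they end up nearly round and arranged in concentric shells. The accepted cause is slow viscous flow driven by their own gravity. Mielke, Roubíček and Stefanelli [17] formulated an Eulerian model of this process and, with the help of a hyperviscosity, constructed weak solutions. For $t\to\infty$ they obtain the energy bounds [17, Rem. 5.3]. Whether such equations actually produce a layered sphere was left open.

We prove that they do (Theorem 5.2). We keep the compressibility, the transported inhomogeneity and the self-generated field of [17], and we change the setting in three respects. The materials are polytropic, with a common exponent and arbitrary coefficients. There is no hyperviscosity. The boundary of the container, which is a ball, is an equipotential surface. The whole-space Newtonian potential is treated for incompressible creeping flow (Theorem 6.1).

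The sphericity of self-gravitating equilibria goes back to Lichtenstein [13]. For a regular relation between density and potential it also follows by moving planes [10], and a geometric approach is given in [18]. Brock [2] treated irregular nonlinearities by continuous Steiner symmetrization. Related rigidity results concern aggregation-diffusion equations [3] and planar steady Euler flows [11, 19]. All these are statements about exact equilibria.

In the dynamic case, large-data convergence for a homogeneous barotropic fluid in a prescribed potential was studied by Feireisl and Petzeltová [9]. Incompressible fluids with transported density, again in a prescribed potential, are considered in [4, 6, 12]. With self-gravitation, stabilization is known for spherically symmetric flows, see [8, 15]. Without symmetry, the large-data results known to us give existence [7] and absorbing sets; see the survey in [17, Sec. 1].

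Two difficulties have to be overcome. The equipotential surfaces are unknown, and the limit densities are merely bounded and obey no equation of state. Moreover, the materials can be layered in any order, so the equilibria form an infinite-dimensional family. A solution might drift along this family forever, because the velocity is only square integrable in time. Our main tool is the inequality
$$
\|x\times\nabla V\|_{L^2}\le C\sup\Big\{\int\rho\nabla V\cdot\phi:\ \operatorname{div}\phi=0,\ \phi\cdot n=0,\ \|\nabla\phi\|_{L^2}\le1\Big\},\qquad \Delta V=\rho ,
$$
which requires no closeness to an equilibrium. It is essential that the right-hand side appears to the first power. This allows us to construct functionals which determine the layering and whose time derivatives are quadratic in the departure from equilibrium.

Section 2 introduces the model. Section 3 proves the symmetry of hydrostatic states, and Section 4 the inequality above. Section 5 contains the main theorem, and Section 6 its counterpart in the whole space.

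## 2. Inhomogeneous polytropic planets

As in [17], let $\xi(t,x)$ be the reference position of the particle located at $x$, and let $J=1/\det\nabla\xi$. We take a referential density $\rho_{\rm ref}(X)$ and the stored energy
$$
\phi_{\rm ref}(X,J)=\frac{z_{\rm ref}(X)^\gamma J^{1-\gamma}}{\gamma-1}.
$$
Both $\rho=\rho_{\rm ref}(\xi)/J$ and $Z=z_{\rm ref}(\xi)/J$ satisfy the continuity equation, and the pressure is $Z^\gamma$. The ratio $\rho/Z$ is carried by the particles and identifies the material. In the unit ball $B\subset\mathbb R^3$, and in units with $4\pi G=1$, the system is
$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \partial_tZ+\operatorname{div}(Zv)=0,\qquad \Delta V=\rho,\\
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\nabla Z^\gamma=\operatorname{div}D-\rho\nabla V .
\end{gathered}\tag{2.1}
$$
Here $D$ is the viscous stress. With a friction coefficient $\alpha\ge0$, the boundary conditions are
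$$
v\cdot n=0,\qquad (Dn+\alpha v)_{\rm tan}=0,\qquad V=0\qquad\text{on }\partial B. \tag{2.2}
$$
Write $e(v)$ for the symmetric gradient, and set
$$
\mathcal E=\int_B\Big(\frac\rho2|v|^2+\frac{Z^\gamma}{\gamma-1}-\frac12|\nabla V|^2\Big).
$$
The energy inequality reads
$$
\mathcal E(t)+\int_0^t\Big(\int_BD:e(v)+\alpha\int_{\partial B}|v|^2\Big)\le\mathcal E_0 . \tag{2.3}
$$
If $\phi\in H^1(B)$ is tangential on $\partial B$, then $\nabla V\cdot\phi$ vanishes there. Hence
$$
\int_B\rho\nabla V\cdot\phi=\int_B\Big(\frac12|\nabla V|^2I-\nabla V\otimes\nabla V\Big):\nabla\phi. \tag{2.4}
$$

We write $\|\cdot\|_q$ for the $L^q$ norm, $r=|x|$, $e_r=x/r$, $f_r=\partial_rf$ and $v^r=v\cdot e_r$. The spherical mean of $f$ is $\bar f$. The gradient and the Laplacian in the angular variable are $\nabla_S$ and $\Delta_S$, so that $|\nabla_Sf|=|x\times\nabla f|$. We freely use Hardy's inequality and the Poincaré inequality $2\int_{S^2}|f-\bar f|^2\le\int_{S^2}|\nabla_Sf|^2$. A solution of $\Delta V=\rho$ is decomposed as
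$$
V=\bar V+w,\qquad g:=\bar V_r=\frac1{4\pi r^2}\int_{B_r}\rho . \tag{2.5}
$$

Two elementary estimates will be needed. If $\Delta w$ is bounded, the interior estimates for Poisson's equation give
$$
|w(x)|+\tau|\nabla w(x)|\le C\Big(\tau^{-3}\int_{B_\tau(x)}|w|+\tau^2\Big).
$$
Optimizing in $\tau$ bounds $|\nabla w|^2$ by a multiple of the maximal function of $w$. Therefore
$$
\|\nabla w\|_4^2\le C\|w\|_2 . \tag{2.6}
$$
This holds on $\mathbb R^3$. For bounded $w$ on $B$, it holds with the left-hand norm taken on a smaller ball.

Next, let $\kappa\in W^{2,\infty}$ be radial and supported in a compact shell $A$ not containing the origin. We have
$$
\nabla(\kappa w_r)-\kappa\Delta w\,e_r=(\kappa_r-2\kappa/r)w_re_r-\kappa r^{-2}\Delta_Sw\,e_r+\kappa r^{-1}\nabla_Sw_r .
$$
If $\bar w=0$, one integration by parts in each term yields, for every vector field $u\in H^1(A)$,
$$
\Big|\int u\cdot\nabla(\kappa w_r)-\int\kappa\,\Delta w\,u^r\Big|\le C\|\kappa\|_{W^{2,\infty}}\|\nabla_Sw\|_2\|u\|_{H^1(A)} . \tag{2.7}
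$$

## 3. Symmetry of hydrostatic states

Let $\Omega=B$ or $\Omega=\mathbb R^3$, and fix $0<\rho_*\le\rho^*$. We consider solutions of $\Delta V=\rho$ in $\Omega$ such that
$$
0\le\rho\le\rho^*, \tag{3.1a}
$$
$$
V=0\text{ on }\partial B\ \text{ if }\Omega=B,\qquad \nabla_SV\in L^2(\mathbb R^3)\ \text{ if }\Omega=\mathbb R^3, \tag{3.1b}
$$
$$
\int_{B_r}\rho\ge\rho_*|B_r|\quad\text{whenever }B_r\subset\Omega . \tag{3.1c}
$$
In particular $\rho_*r/3\le g\le\rho^*r/3$, and $g$ is Lipschitz.

**Theorem 3.1** (Symmetry without an equation of state). *Let (3.1) hold and let $\rho\nabla V=-\nabla p$ in $\Omega$ for some $p$. Then $V$ and $\rho$ are radial. If $\Omega=B$, assumption (3.1c) is not needed.*

The proof is an infinitesimal version of Brock's method [2]. The comparison of pairs of intervals in Step 3 follows an idea used in [3].

*Proof.* *Step 1: chords.* We may assume $\rho\not\equiv0$. If $\Omega=B$, then $V\in C^1(\bar B)$ is negative in $B$, and $V_r>0$ on $\partial B$ by Hopf's lemma. If $\Omega=\mathbb R^3$, the estimates leading to (2.6) show that
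$$
q:=|w|+|\nabla w|^2\in L^2\cap L^\infty ,
$$
so $V$ grows like $r^2$. In both cases, $\{V\le c\}$ is compact in $\Omega$ for $c<\sup V$. The set $\{V>c\}$ is connected, since by the maximum principle it has no relatively compact component.

Fix a unit vector $e$ and write $x=(x',y)$ with $y=x\cdot e$. A *chord* at level $c<\sup V$ is a component $I$ of $\{y:V(x',y)<c\}$. We denote its endpoints by $x_\pm=(x',y_\pm)$, where $y_-<y_+$, and we put $m_I=(y_++y_-)/2$.

The chord is *regular* if $c$ is a regular value of $V(x',\cdot)$. By Sard's theorem in one variable, this holds on an open set of $(x',c)$ of full measure. On this set, the endpoints are locally $C^1$ functions of $(x',c)$.

*Step 2: the density agrees at the two ends.* Prolong a regular chord slightly at both ends, and close it up by a path in $\{V>c\}$. The resulting loop meets the level $c$ only at $x_\pm$, and does so transversally.

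For $\beta\in C_c^\infty(\mathbb R)$, the continuous field $p\,\beta(V)\nabla V$ is curl-free, because $\nabla p\times\nabla V=0$. Its circulation along the loop therefore vanishes. Letting $\beta$ tend to the Dirac mass at $c$, we get $p(x_+)=p(x_-)$. Differentiation with respect to $c$ gives
$$
\rho(x_+)=\rho(x_-)\qquad\text{for a.e. }(x',c). \tag{3.2}
$$

*Step 3: a variational inequality.* For large $L$, let $(c_L,c_L')$ be $(-2/L,-1/L)$ if $\Omega=B$, and $(L^2,2L^2)$ if $\Omega=\mathbb R^3$. Choose a smooth convex $H$ with $H'=-1$ below $c_L$, with $H=0$ above $c'_L$, and with $H''\le2/(c_L'-c_L)$. Put $u=H(V)$.

Let $\mu$ be the finite measure on regular chords given by $|H'(c)|\,dx'dc$ times counting measure. Then $u$ is the $\mu$-superposition of the chords, each carrying its length measure. Define $\dot u(x)=\tanh(m_I)\,\partial_yu(x)$, where $I$ is the regular chord ending at $x$, and put $\dot u(x)=0$ if there is none. By the area formula,
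$$
\int\dot u\,\varphi\,dx=\int\tanh(m_I)\big(\varphi(x_-)-\varphi(x_+)\big)\,d\mu(I) \tag{3.3}
$$
for bounded Borel $\varphi$. In particular $\int\dot u\,u=0$.

Let $K_\epsilon$ be a standard radially decreasing mollifier. For chords $I,I'$ of half-lengths $a,a'$, put $d=m_I-m_{I'}$ and $k(y)=K_\epsilon(x'_I-x'_{I'},y)$. With $x_\pm$ the endpoints of $I$, we compute
$$
\Phi(I,I'):=\int_{I'}\big(K_\epsilon(x_--z)-K_\epsilon(x_+-z)\big)\,d\mathcal H^1(z)=\int_{-d}^d\big(k(a-a'+y)-k(a+a'+y)\big)\,dy .
$$
The function $k$ is even and nonincreasing in $|y|$. Hence $\Phi$ is antisymmetric and $\Phi\,d\ge0$. By (3.3),
$$
\int\dot u\,(K_\epsilon*u-u)=\frac12\iint(\tanh m_I-\tanh m_{I'})\,\Phi(I,I')\,d\mu\,d\mu ,
$$
and the integrand on the right is nonnegative.

Take a $C^1$ family of regular chords parametrized by $\sigma=(x',c)$ in a small closed ball $Q$. Let $L$ be so large that $H'=-1$ at these levels. If $|\sigma-\sigma'|$ is at most a small multiple of $\epsilon$ and $\epsilon$ is small, then $k(a+a'+y)=0$ and $k(a-a'+y)\ge c\,\epsilon^{-3}$ for $|y|\le|d|$. The integrand is then at least $c\,\epsilon^{-3}|m(\sigma)-m(\sigma')|^2$.

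Now $\epsilon^{-2}(K_\epsilon*u-u)$ converges in $L^2$ to a positive multiple of $\Delta u=H'\rho+H''|\nabla V|^2$. Letting $\epsilon\to0$ and using (3.2) and (3.3), we obtain
$$
c_Q\int_Q|\nabla_\sigma m|^2\le\int\dot u\,\Delta u\le E_L:=\int H''(c)\,|m_I|\,\big||\nabla V(x_+)|^2-|\nabla V(x_-)|^2\big|\,d\mu , \tag{3.4}
$$
where $c_Q>0$ does not depend on $L$.

*Step 4: $E_L\to0$.* Let $A_L=\{c_L\le V\le c_L'\}$.

If $\Omega=B$, then $|A_L|\le C/L$. Hence $E_L\le C\sup|m_I|$, the supremum being taken over chords ending in $A_L$. As $L\to\infty$, their endpoints accumulate on $\partial B$. If the two limit points differ, then $m_I\to0$. If they coincide, Rolle's theorem gives $\partial_yV=0$ at the limit point. Since $\nabla V$ is a nonzero multiple of $x$ there, again $m_I\to0$. Thus $E_L\to0$.

If $\Omega=\mathbb R^3$, then $r$ is comparable to $L$ on $A_L$. Put $\hat q=\max q(x_\pm)$. From $V(x_+)=V(x_-)$ and $g\ge\rho_*r/3$ we get
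$$
2|m_I|\,|I|=\big||x_+|^2-|x_-|^2\big|\le C\hat q .
$$
The derivative $\partial_yV=gy/r+\partial_yw$ is negative at $x_-$ and positive at $x_+$. It follows that $|m_I|\le|I|/2+C\hat q^{1/2}$, and hence $m_I^2\le C\hat q$. Since $q$ is bounded, these inequalities give
$$
|m_I|\,|\partial_yV(x_\pm)|\le C\hat q,\qquad \big||\nabla V(x_+)|^2-|\nabla V(x_-)|^2\big|\le CL\hat q^{1/2}.
$$
We parametrize each chord by an endpoint at which $q=\hat q$. The area formula and Hölder's inequality yield
$$
E_L\le\frac CL\int_{A_L}q^{3/2}\le CL^{-1/4}\|q\|_2^{3/2}\to0 .
$$

*Step 5: the level surfaces are concentric spheres.* By (3.4), $m$ is locally constant on regular chords. Implicit differentiation of $V(x',y_\pm)=c$ turns this into
$$
\nabla V(x_+)=\nabla V(x_-)-2\big(\nabla V(x_-)\cdot e\big)e . \tag{3.5}
$$
Every chord is an increasing union of regular ones, so (3.5) holds for all chords and all directions.

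Let $x_0\in\Omega$ satisfy $\nabla V(x_0)\ne0$, and put $\nu=-\nabla V(x_0)/|\nabla V(x_0)|$. For $e\cdot\nu>0$, let $l(e)$ be the length of the chord starting at $x_0$ in the direction $e$. By (3.5), its far end is transversal, so $l$ is $C^1$. Differentiating $V(x_0+l(e)e)=V(x_0)$ and using (3.5), we find that $l(e)/(e\cdot\nu)$ is constant.

Thus the component of the level set through $x_0$ is a sphere, say with centre $z$. On it, $|\nabla V|$ is a positive constant and $\nabla V$ points outwards. The same holds for the neighbouring level surfaces. Since $|\nabla V|$ is constant on each of them, they are parallel, hence concentric.

Take the maximal shell $\{r_1<|x-z|<r_2\}\subset\Omega$ around this sphere on which $V$ is a function of $|x-z|$ with positive derivative. This derivative equals $(4\pi \tau^2)^{-1}\int_{B_\tau(z)}\rho$ at radius $\tau$, so it cannot vanish at $r_2$. By maximality, either $r_2=\infty$ or the outer sphere touches $\partial B$. In the latter case $V=0$ on this sphere, so it is $\partial B$. If $r_1>0$, the derivative vanishes at $r_1$. Then $\rho=0$ and $V$ is constant in $B_{r_1}(z)$.

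Hence $V$ is radial about $z$, and $z=0$ if $\Omega=B$. If $\Omega=\mathbb R^3$, then $|\nabla V|$ grows linearly by (3.1c), and $\nabla_SV\in L^2$ forces $z=0$. ∎

## 4. Stability of the spherical shape

We measure the failure of hydrostatic balance by
$$
\mathcal R(\rho)=\sup_\phi\int_\Omega\rho\nabla V\cdot\phi .
$$
The supremum runs over divergence-free $\phi\in H^1(\Omega)$ with bounded support and $\|\nabla\phi\|_2\le1$, and with $\phi\cdot n=0$ on $\partial B$ if $\Omega=B$.

**Theorem 4.1** (Quantitative symmetry). *There is $C=C(\rho_*,\rho^*)$ such that (3.1) implies*
$$
\|x\times\nabla V\|_{L^2(\Omega)}\le C\,\mathcal R(\rho). \tag{4.1}
$$

*Proof.* *Step 1: an identity.* Fix a coordinate vector $e$, and put $\mathcal L=(e\times x)\cdot\nabla$ and $\Lambda=\mathcal LV$. Let $f\in H^2\cap H_0^1$ have compact support in $\bar\Omega\setminus\{0\}$. The field
$$
\phi_f=(\mathcal Lf)\,e_r-r^{-2}(r^2f)_r\,(e\times x)
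$$
is divergence-free and tangential, and $|\nabla\phi_f|\le C(r|\nabla^2f|+|\nabla f|+|f|/r)$.

For smooth $V$ we have $\mathcal L\rho=\Delta\Lambda$ and $\Delta V_r=\rho_r+2r^{-2}V_r+2r^{-3}\Delta_SV$. Both $f$ and $\Lambda$ vanish on $\partial\Omega$, so
$$
-\int\rho\nabla V\cdot\phi_f=\int f\,(V_r\Delta\Lambda-\Lambda\rho_r)=\int\Lambda\,\big(\Delta(V_rf)-\rho_rf\big).
$$
We integrate the term containing $\Delta_SV$ by parts on spheres. This gives
$$
-\int\rho\nabla V\cdot\phi_f=\int\Lambda\,\mathcal Tf+\int r^{-3}\big(|\nabla_SV|^2\mathcal Lf-2\Lambda\nabla_SV\cdot\nabla_Sf\big), \tag{4.2}
$$
where
$$
\mathcal Tf=V_r\Delta f+2\nabla V_r\cdot\nabla f+2r^{-2}V_rf .
$$
By approximation of $V$ in $W^{2,4}$, identity (4.2) holds for bounded $\rho$.

*Step 2: the estimate up to a central region.* For a small $\delta=\delta(\rho_*,\rho^*)$, define
$$
\ell=\inf\{s>0:\ |\nabla w(x)|\le\delta\max(|x|,s)\text{ for all }x\in\Omega\}.
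$$
This is finite because $\nabla w$ is bounded. We claim that
$$
\|\nabla_SV\|_2\le C\big(\mathcal R(\rho)+\ell^{7/2}\big). \tag{4.3}
$$
The claim is trivial if $\Omega=B$ and $\ell\ge1/8$. Otherwise let $s>\ell$, with $s<1/8$ if $\Omega=B$. The constants below do not depend on $s$ or on small $\delta$.

Let $\chi$ be a standard radial cut-off, equal to $0$ in $B_s$ and to $1$ outside $B_{2s}$. Put $a=g+\chi w_r$. Then $|a-g|\le\delta r$. By the Calderón–Zygmund estimates, the mean of $|\nabla^2w|^4$ over each dyadic shell outside $B_s$ is bounded. Hence so is the mean of $|\nabla a|^4$ over every dyadic shell.

We solve
$$
-\operatorname{div}(a^2\nabla f)-2g^2r^{-2}(f-\bar f)=a\Lambda\qquad\text{in }\Omega\setminus\{0\} \tag{4.4}
$$
in the completion of $C_c^\infty(\Omega)$ under $\|\nabla f\|_2$. If $\Omega=B$, extend $g$ by $g(1)r$ for $r>1$. The weight
$$
\omega(r)=\int_r^\infty\frac{d\tau}{\tau g(\tau)^2}
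$$
is comparable to $r^{-2}$. By Hardy's inequality, the bilinear form
$$
\mathfrak b(f,h)=\int a^2\nabla f\cdot\nabla(\omega h)-2\omega g^2r^{-2}(f-\bar f)h
$$
is bounded. Since $g^2\omega'=-1/r$, we have
$$
\mathfrak b(f,f)\ge\int\omega g^2\Big(|\nabla f|^2-\frac{2(f-\bar f)^2}{r^2}\Big)+\frac12\int\frac{f^2}{r^2}-C\delta\|\nabla f\|_2^2 .
$$
The first integral is nonnegative by Poincaré's inequality on spheres. It is also at least $c\|\nabla f\|_2^2-C\|f/r\|_2^2$. A convex combination of these two bounds shows that $\mathfrak b$ is coercive for small $\delta$.

The Lax–Milgram lemma gives $f$ with $\mathfrak b(f,h)=\int a\Lambda\omega h$ for all $h$. This $f$ solves (4.4) and satisfies $\|\nabla f\|_2\le C\|\Lambda\|_2$. After division by $a^2$, equation (4.4) is a Poisson equation with drift $2\nabla a/a$. On dyadic shells rescaled to unit size, this drift is bounded in $L^4$, and $4>3$. Summing the local $H^2$ estimates, we get
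$$
\|r\nabla^2f\|_2+\|\nabla f\|_2+\|f/r\|_2\le C\|\Lambda\|_2 . \tag{4.5}
$$

We now apply (4.2) to $\chi f$. If $\Omega=\mathbb R^3$, an additional cut-off at infinity is removed by means of (4.5). The left-hand side is bounded by $C\mathcal R(\rho)\|\Lambda\|_2$. The last integral is bounded by $C\delta\|\nabla_SV\|_2\|\Lambda\|_2$, since $|\nabla_SV|\le\delta r^2$ outside $B_s$.

Outside $B_{2s}$ we have $V_r=a$, and (4.4) gives
$$
\mathcal Tf=-\Lambda+2gr^{-2}\bar f+O\big(\delta(|f|+|\bar f|)/r\big).
$$
The radial term does not contribute, because $\bar\Lambda=0$. Inside $B_{2s}$, the $L^2$ norm of $\Lambda$ is at most $Cs^{7/2}$. That of $\mathcal T(\chi f)$ is at most $C\|\Lambda\|_2$, by (4.5) and the Hölder and Sobolev inequalities. Altogether,
$$
\|\Lambda\|_2^2\le C\|\Lambda\|_2\big(\mathcal R(\rho)+s^{7/2}+\delta\|\nabla_SV\|_2\big).
$$
We sum over the three coordinate vectors, fix $\delta$ small enough to absorb the last term, and let $s\downarrow\ell$. This proves (4.3).

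*Step 3: the size of the central region.* It remains to show that $\ell^{7/2}\le C\mathcal R(\rho)$. Suppose instead that $\ell_n>0$ and $\ell_n^{-7/2}\mathcal R(\rho_n)\to0$. By the definition of $\ell_n$, there are points $x_n\in\bar\Omega$ with $|x_n|\le\ell_n$ and $|\nabla w_n(x_n)|\ge\delta\ell_n$. We pass to subsequences freely.

If $\Omega=B$ and $\ell_n$ has a positive limit, then $V_n$ converges in $C^1(\bar B)$ and $\rho_n$ converges weakly*. The limit is hydrostatic and not radial, which contradicts Theorem 3.1.

In the remaining cases, put $V_n^*(x)=\ell_n^{-2}\big(V_n(\ell_nx)-V_n(0)\big)$. The rescaled domains exhaust $\mathbb R^3$, conditions (3.1a) and (3.1c) are preserved, and $|\nabla V_n^*|\le C(1+r)$. Both $\mathcal R$ and $\|\nabla_SV\|_2$ are multiplied by $\ell_n^{-7/2}$. Thus the rescaled residuals tend to zero, and $\|\nabla_SV_n^*\|_2\le C$ by (4.3).

The $C^1_{\rm loc}$ limit satisfies (3.1) in $\mathbb R^3$ and is hydrostatic. At some point of $\bar B$ it has $|\nabla w|\ge\delta$. This again contradicts Theorem 3.1. ∎

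## 5. Analysis of the long-time behaviour

Fix $0<s_*\le s^*$ and $0<\nu_*\le\nu^*$. We assume
$$
\gamma\ge2,\qquad D=D^\top,\qquad D:e(v)\ge\nu_*|e(v)|^2,\qquad |D|\le\nu^*|e(v)| . \tag{5.1}
$$
The viscosity may therefore depend measurably on the material.

**Definition 5.1** (Finite-energy weak solutions). A triple $(\rho,Z,v)$ is a *finite-energy weak solution* of (2.1)–(2.2) if the following conditions hold.

- We have $\rho,Z\in C_{\rm w}([0,\infty);L^\gamma(B))$, with $0\le s_*Z\le\rho\le s^*Z$ and $Z\not\equiv0$.
- We have $v\in L^2_{\rm loc}([0,\infty);H^1(B))$ with $v\cdot n=0$, and $V(t)\in H_0^1(B)$ solves $\Delta V=\rho$.
- The continuity equations hold against test functions smooth up to $\partial B$, and the momentum equation holds against smooth tangential fields.
- Inequality (2.3) holds for a.e. $t$, with $\mathcal E_0<\infty$.

If $\alpha=0$, the angular momentum $\int\rho\,x\times v$ is conserved by (2.4). In that case we assume that it vanishes.

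**Theorem 5.2** (Convergence to a layered sphere). *Let (5.1) hold and let $(\rho,Z,v)$ be a finite-energy weak solution. Then:*

*(i) There are bounded radial functions $\rho_\infty,Z_\infty,V_\infty$ satisfying*
$$
\nabla Z_\infty^\gamma+\rho_\infty\nabla V_\infty=0,\qquad \Delta V_\infty=\rho_\infty,
$$
*such that, as $t\to\infty$,*
$$
\rho(t)\rightharpoonup\rho_\infty\ \text{ in }L^\gamma,\qquad Z(t)\to Z_\infty\ \text{ in }L^q\ \ (1\le q<\gamma),\qquad V(t)\to V_\infty\ \text{ in }H^1 .
$$

*(ii) The velocity and the non-spherical part of the field satisfy*
$$
\int_0^\infty\big(\|v\|_{H^1}^2+\|x\times\nabla V\|_2^2\big)\,dt<\infty .
$$

*Proof.* We abbreviate $\|v\|=\|v\|_{H^1(B)}$ and proceed in seven steps.

*Step 1: energy bounds.* The mass and $\Theta_0:=\int_BZ$ are conserved, and $\|\nabla V\|_2^2\le C\|\rho\|_{6/5}^2\le C\|\rho\|_2^{2/3}$. Thus (2.3) and Korn's inequality give
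$$
\operatorname*{ess\,sup}_{t>0}\big(\|Z\|_\gamma+\|\sqrt\rho\,v\|_2\big)+\int_0^\infty\|v\|^2dt\le C . \tag{5.2}
$$
If $\alpha=0$, Korn's inequality leaves out a rigid rotation. That rotation is controlled by the vanishing angular momentum, because the inertia tensor is uniformly positive definite for densities of fixed mass bounded in $L^2$.

*Step 2: the pressure.* For a large constant $K$, put $\tilde Z=\min(Z,K)$ and $\tilde\rho=\min(\rho,s^*K)$. Then $0\le\rho-\tilde\rho\le s^*(Z-K)_+$.

Extended by zero, $\rho$ and $Z$ solve the continuity equation in $\mathbb R^3$ for any $H^1$ extension of $v$. They are square integrable, hence renormalized solutions [5]. So each $f\in\{\tilde\rho,\tilde Z,\tilde Z^\gamma\}$ satisfies, up to the boundary,
$$
\partial_tf+\operatorname{div}(fv)=h_f,\qquad |h_f|\le C_K|\operatorname{div}v| . \tag{5.3}
$$

Let $U\in H_0^1$ solve $\Delta U=\tilde\rho$, and let $\mathbb P$ be the Helmholtz projection. Define $\Pi$ by
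$$
\nabla\Pi+\tilde\rho\nabla U=\mathbb P(\tilde\rho\nabla U),\qquad \int_B\Pi=\int_B\tilde Z^\gamma .
$$
Then $\|\Pi\|_{W^{1,4}}\le C(1+\|\tilde\rho\|_4^2)\le CK$. In particular $|\Pi|\le K^\gamma/2$ for large $K$.

For $\psi\in H^2$ with $\partial_n\psi=0$, we have $\int\Pi\Delta\psi=\int\tilde\rho\nabla U\cdot\nabla\psi$. Together with (2.4) and (5.3), this gives
$$
\|\partial_t\nabla U\|_2+\|\partial_t\Pi\|_2\le C_K\|v\| . \tag{5.4}
$$
Moreover, with $C$ independent of $K$,
$$
\|\rho\nabla V-\tilde\rho\nabla U\|_{3/2}\le C\|(Z-K)_+\|_2 . \tag{5.5}
$$

Put $b=\tilde Z^\gamma-\Pi$ and $\varphi=\nabla\psi$, where $\Delta\psi=b$ and $\partial_n\psi=0$. By (5.3) and (5.4),
$$
\|\varphi\|_{H^1}\le C\|b\|_2,\qquad\|\varphi\|_{W^{1,6}}\le C_K,\qquad\|\partial_t\varphi\|_6\le C_K\|v\| .
$$
As in the usual pressure estimate [14], we test the momentum equation by $\varphi$. Since $\operatorname{div}\varphi$ is bounded, this is justified by mollification. We obtain
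$$
\int_B(Z^\gamma-\Pi)\,b\le\frac d{dt}\int_B\rho v\cdot\varphi+C_K\|v\|^2+C\big(\|v\|+\|(Z-K)_+\|_2\big)\|b\|_2 .
$$
On $\{Z>K\}$ we have $b\ge K^\gamma/2$. As $\gamma\ge2$, the left-hand side is therefore at least
$$
\|b\|_2^2+\tfrac12K^{2\gamma-2}\|(Z-K)_+\|_2^2 .
$$
We fix $K$ large enough to absorb the product $\|(Z-K)_+\|_2\|b\|_2$. Since $\int\rho v\cdot\varphi$ is bounded, both $\|b\|_2$ and $\|(Z-K)_+\|_2$ belong to $L^2(0,\infty)$. From now on, constants may depend on $K$.

*Step 3: the unbalanced force.* Write $\mathcal R(t)=\mathcal R(\tilde\rho(t))$. For fixed $t$, let $u$ be the divergence-free tangential field satisfying
$$
\int e(u):e(\phi)+u\cdot\phi=\int(\tilde\rho\nabla U)(t)\cdot\phi
$$
for all such $\phi$. Then $\|u\|_{H^1}\le C\mathcal R(t)$ and $\int(\tilde\rho\nabla U)(t)\cdot u\ge c\,\mathcal R(t)^2$. The Stokes problem with slip conditions maps $L^2$ boundedly into $H^2$ [1], so $\|\nabla u\|_6\le C$.

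We test the momentum equation by $u$ times a translate of a fixed smooth function of time, supported in $(t,t+1)$ and of integral one. By (2.4), (5.4) and (5.5),
$$
\mathcal R(t)^2\le C\mathcal R(t)\int_t^{t+1}\big(\|v\|+\|(Z-K)_+\|_2\big)+C\int_t^{t+1}\|v\|^2 .
$$
Consequently,
$$
\varepsilon(t):=\|v\|+\|b\|_2+\|(Z-K)_+\|_2+\mathcal R(t)\quad\text{belongs to }L^2(0,\infty). \tag{5.6}
$$
Since $\mathbb P$ is bounded on $H^1$, we also have
$$
\|\nabla\Pi+\tilde\rho\nabla U\|_{H^{-1}}\le C\varepsilon . \tag{5.7}
$$

*Step 4: cluster points and proof of (ii).* Given $t_n\to\infty$, choose $t_n'\in[t_n,t_n+1]$ with $\varepsilon(t_n')\to0$. Along a subsequence of these times,

- $\rho$ and $\tilde\rho$ converge weakly to the same bounded $\rho_\infty$;
- $U\to V_\infty$ in $C^1(\bar B)$, and $\Pi\to p_\infty$ uniformly;
- $Z$ and $\tilde Z$ converge in $L^2$ to $Z_\infty=p_\infty^{1/\gamma}$.

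By (5.2)–(5.4) and the continuity equations, the limits along $t_n$ are the same, with weak convergence in the last item. By (5.7), the limit is hydrostatic. By Theorem 3.1, it is radial.

In particular, $Z_\infty$ is radially nonincreasing, is bounded by $K$, and has integral $\Theta_0$. Hence $Z_\infty\ge2c_0$ on $B_{r_0}$, with $c_0,r_0>0$ independent of the cluster point. It follows that $\Pi\ge(3c_0/2)^\gamma$ on $B_{r_0}$ for all large $t$.

The density $\hat\rho=\max(\tilde\rho,s_*c_0\mathbf 1_{B_{r_0}})$ satisfies (3.1a) and (3.1c) with fixed constants. Where it differs from $\tilde\rho$, we have $Z<c_0$, so $|b|$ is bounded below. Thus $\|\hat\rho-\tilde\rho\|_2\le C\varepsilon$, and $\mathcal R(\hat\rho)\le C\varepsilon$ by (2.4). Theorem 4.1 now yields
$$
\|\nabla_SU\|_2+\|\nabla_SV\|_2\le C\varepsilon\qquad\text{for large }t. \tag{5.8}
$$
This proves (ii).

*Step 5: expansion of $Z$.* From now on, $w$ and $g$ refer to the decomposition (2.5) of $U$, and $\varrho$ denotes the spherical mean of $\tilde\rho$. Thus $\tilde\rho=\varrho+\Delta w$. By Step 4, $\nabla w\to0$ uniformly.

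Put $\Theta(t,r)=\int_{B_r}Z$. Fix a small $\tau>0$, and let $R(t)$ be the smallest radius with $\Theta=\Theta_0-\tau$. By (5.2), all balls $B_{R(t)}$ lie in a fixed concentric ball $B'\Subset B$. For a cluster point, monotonicity gives $Z_\infty\ge\tau/|B|$ up to the corresponding radius. Hence $\Pi\ge c_1>0$ on $B_{R(t)}$ for large $t$. By (2.6) and (5.8),
$$
\|w\|_2+\|\nabla_Sw\|_2+\|\nabla w\|^2_{L^4(B')}\le C\varepsilon . \tag{5.9}
$$

Define the radial Lipschitz function $P$ by $P_r=-\varrho g$ and $\int_{B'}(\Pi-P)=0$. Since $\varrho=g_r+2g/r$, we have
$$
\tilde\rho\nabla U+\nabla(P-gw_r)=\Delta w\,\nabla w+\Big(\frac{4gw_r}r+\frac{g\Delta_Sw}{r^2}\Big)e_r+\frac{\varrho\nabla_Sw-g\nabla_Sw_r}r .
$$
The first term on the right is the divergence of an expression quadratic in $\nabla w$. Each other term needs at most one integration by parts and Hardy's inequality. By (5.9), the right-hand side is $O(\varepsilon)$ in $H^{-1}(B')$.

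Now use (5.7) and Nečas' inequality $\|f\|_2\le C\|\nabla f\|_{H^{-1}}$ for functions of mean zero. They give $\|\Pi-P+gw_r\|_{L^2(B')}\le C\varepsilon$.

Choose a smooth positive function $\mathcal Z$ with $\mathcal Z(p)=p^{1/\gamma}$ for $p\ge c_1$. On $B_{R(t)}$ we have $|\tilde Z-\mathcal Z(\Pi)|\le C|b|$. Put $\zeta=\mathcal Z(P)$ and $k=\mathcal Z'(P)g$; both are radial and uniformly Lipschitz. Taylor's formula and (5.9) yield
$$
\|Z-\zeta+kw_r\|_{L^2(B_{R(t)})}\le C\varepsilon . \tag{5.10}
$$

*Step 6: almost conserved quantities.* For $\eta\in C_c^\infty(0,\Theta_0-2\tau)$, we show that
$$
\mathcal I(t)=\int_B\rho\,\eta\big(\Theta(t,|x|)\big)\,dx
$$
has a limit. Set
$$
\hat\Theta(t,r)=\int_{B_r}\zeta,\qquad \kappa=4\pi r^2\eta'(\hat\Theta).
$$
On $[0,R(t)]$ we have $|\hat\Theta-\Theta|\le C\varepsilon$ by (5.10). This difference also tends to zero uniformly, since $P\to p_\infty$ along the subsequences of Step 4. As $\hat\Theta$ increases in $r$, for large $t$ the function $\kappa$ is supported in $B_{R(t)}$, at a fixed distance from the origin. It is bounded in $W^{2,\infty}$.

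Integrating (5.3) over $B_r$ gives $|\partial_tg|\le Cr^{-1/2}\|v\|$. Moreover,
$$
P(t,r)=P(t,0)-\frac{g^2}2-\int_0^r\frac{2g^2}{r'}\,dr' .
$$
With (5.4) and the normalization of $P$, this shows $\|\partial_tP\|_\infty\le C\varepsilon$. Therefore $\|\partial_t\kappa\|_\infty\le C\varepsilon$.

Let $M(t,r)=\int_{B_r}\rho$. Away from the origin, $\sup_r\|v(r\,\cdot)\|_{L^2(S^2)}\le C\|v\|$. Hence $M$ and $\Theta$ are locally $H^1$ in $(t,r)$, and
$$
\mathcal I'=\int_0^1\eta'(\Theta)\big(M_r\,\partial_t\Theta-\Theta_r\,\partial_tM\big)\,dr=\int_B4\pi r^2\eta'(\Theta)\big(\rho\bar Z-\bar\rho Z\big)v^r\,dx .
$$
The same trace bound gives $\int|\bar f_1f_2v|\le C\|f_1\|_2\|f_2\|_2\|v\|$ on shells. At the cost of $O(\varepsilon^2)$, we may therefore replace $\Theta,\rho,Z$ by $\hat\Theta,\tilde\rho,\zeta-kw_r$. Thus
$$
\mathcal I'=\int\kappa\,\big(\zeta\Delta w+k\varrho\,w_r\big)v^r+O(\varepsilon^2). \tag{5.11}
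$$

The remaining integral need not be $O(\varepsilon^2)$. We cancel it by the correction
$$
\mathcal K(t)=\int\kappa\,w_rZ ,
$$
which tends to zero. The function $\kappa w_r$ is bounded in $W^{1,4}$ and its time derivative is $O(\varepsilon)$ in $L^2$. It is therefore an admissible test function in the equation for $Z$, and
$$
\mathcal K'=\int\partial_t\kappa\,w_rZ+\int\kappa Z\,\partial_tw_r+\int Zv\cdot\nabla(\kappa w_r)=:T_1+T_2+T_3 .
$$

Both $w_r$ and $\partial_tw_r$ have zero spherical means. In $T_1$ and $T_2$ we may thus replace $Z$ by $Z-\zeta$. By (5.9) and (5.10), $T_1=O(\varepsilon^2)$.

For $T_2$, put $\beta=\kappa k$. By (5.9), $\nabla(\beta w)=\beta w_re_r+O(\varepsilon)$ in $L^2$. Using (5.10), (5.4), and then (5.3) for $\tilde\rho=\Delta U$, we find
$$
\begin{aligned}
T_2&=-\int\beta w_r\,\partial_tU_r+O(\varepsilon^2)=-\int\nabla(\beta w)\cdot\nabla\partial_tU+O(\varepsilon^2)\\
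&=\int\big(\tilde\rho v\cdot\nabla(\beta w)+h_{\tilde\rho}\,\beta w\big)+O(\varepsilon^2)=\int\kappa k\,w_r\,\tilde\rho\,v^r+O(\varepsilon^2).
\end{aligned}
$$

In $T_3$ we replace $Z$ by $\zeta-kw_r$. The error is at most $C\varepsilon\|v\|_6\|\nabla(\kappa w_r)\|_3=O(\varepsilon^2)$. Away from the origin, $\zeta-kw_r$ is bounded in $W^{1,4}$ and hence is a multiplier of $H^1$. So (2.7), applied to $u=(\zeta-kw_r)v$, gives
$$
T_3=\int\kappa\,(\zeta-kw_r)\,\Delta w\,v^r+O(\varepsilon^2).
$$

Since $\tilde\rho=\varrho+\Delta w$, the leading terms of $T_2$ and $T_3$ add up to the integral in (5.11). Therefore
$$
|(\mathcal I-\mathcal K)'|\le C\varepsilon^2 .
$$
By (5.6), $\mathcal I(t)$ converges.

*Step 7: uniqueness of the cluster point.* For a cluster point, use $\theta=\int_{B_r}Z_\infty\in[0,\Theta_0]$ as a coordinate on the support of $Z_\infty$. Put $s(\theta)=\rho_\infty/Z_\infty$. Then
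$$
\lim_{t\to\infty}\mathcal I(t)=\int_0^{\Theta_0}s(\theta)\eta(\theta)\,d\theta .
$$
Since $\tau$ and $\eta$ are arbitrary, all cluster points have the same function $s$.

Let $u(\theta)=|B_r|$ be the enclosed volume and $p(\theta)$ the pressure. Hydrostatic balance reads
$$
u(0)=0,\qquad p=(u')^{-\gamma},\qquad p'=-A(\theta)\,u^{-4/3},
$$
where $A(\theta)$ is a positive numerical constant times $s(\theta)\int_0^\theta s$. Moreover, $u(\Theta_0)\le|B|$, and $p(\Theta_0)=0$ if this inequality is strict.

Let $(u_1,p_1)$ and $(u_2,p_2)$ come from two cluster points. The ratio $u_1/u_2$ extends continuously to $[0,\Theta_0]$. Suppose that its maximum $\lambda$ exceeds $1$. Since $\gamma>4/3$,
$$
(p_1-\lambda^{-\gamma}p_2)'\le A\,u_2^{-4/3}\big(\lambda^{-\gamma}-\lambda^{-4/3}\big)<0\qquad\text{a.e.}
$$

If the maximum is attained at some $\theta_0<\Theta_0$, then $u_1'=\lambda u_2'$ there, that is, $p_1=\lambda^{-\gamma}p_2$. To the right of $\theta_0$ we then have $u_1'>\lambda u_2'$. This gives $u_1>\lambda u_2$, which is impossible.

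If it is attained at $\Theta_0$, then $u_2(\Theta_0)<|B|$ and $p_2(\Theta_0)=0$. Hence $p_1>\lambda^{-\gamma}p_2$ and $u_1'<\lambda u_2'$ on $[0,\Theta_0)$. This gives $u_1(\Theta_0)<\lambda u_2(\Theta_0)$, again a contradiction.

Thus $u_1\le u_2$, and by symmetry $u_1=u_2$. The cluster point is unique, which proves the convergence of $\rho$ and $V$.

Finally, $\tilde Z\rightharpoonup Z_\infty$ and $\int\tilde Z^\gamma=\int\Pi\to\int Z_\infty^\gamma$. So $\tilde Z\to Z_\infty$ in $L^\gamma$. Since $\int(Z-\tilde Z)=\Theta_0-\int\tilde Z\to0$, we get $Z\to Z_\infty$ in $L^1$. Interpolation with (5.2) completes the proof. ∎

**Remark 5.3** (*Existence*). Theorem 5.2 concerns every solution in the class of Definition 5.1, however it was obtained. For constant viscosities this is the usual class of large-data solutions; see [14, 16] for the transported entropy and [7] for self-gravitation. These references use other boundary conditions, and the construction is not repeated here.

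**Remark 5.4** (*A single material*). If $s_*=s^*$, then $\rho$ converges strongly in $L^q$ for $q<\gamma$. By Step 7 the limit depends only on the total mass, so one polytropic sphere attracts all solutions of that mass.

**Remark 5.5** (*Order of the layers*). Every radial hydrostatic state is stationary, including those with heavy material above light material. A theorem valid for all data therefore cannot prescribe the order of the layers. We also do not exclude that the materials mix on ever finer scales. In that case $\rho_\infty$ is the averaged density of the mixture.

## 6. Planets in an unbounded atmosphere

The condition $V=0$ on $\partial B$ entered the identity (4.2). We have not proved Theorem 5.2 for the Newtonian potential of a fluid enclosed by a wall, which is the setting of [17]. The Newtonian potential can be treated when the wall is removed and the flow is incompressible and slow.

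Let the planetary material be immersed in an ambient fluid, the sticky air of [17], of arbitrarily small constant density $\rho_{\rm a}>0$. Write $\rho=\rho_{\rm a}+\vartheta$ with $\vartheta\ge0$, and set
$$
V=\frac{\rho_{\rm a}}6|x|^2-N*\vartheta,\qquad N(x)=\frac1{4\pi|x|}.
$$
Up to a constant, this is the Newtonian potential inside any large ball about the origin which is filled with the fluid and contains the planetary material. The creeping-flow equations in $\mathbb R^3$ are
$$
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad\operatorname{div}v=0,\qquad\operatorname{div}D-\nabla p=\rho\nabla V , \tag{6.1}
$$
with $D$ as in (5.1).

A finite-energy weak solution is a distributional solution with the following properties. The function $\vartheta$ is bounded, weakly* continuous in time, and has constant finite integral. The velocity belongs to $L^2_{\rm loc}([0,\infty);\dot H^1(\mathbb R^3))$. Finally, for all $t$,
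$$
\frac{\rho_{\rm a}}6\int\vartheta|x|^2-\frac12\int\vartheta\,N*\vartheta+\int_0^t\!\!\int D:e(v)\le\mathcal E_0<\infty .
$$

**Theorem 6.1** (Convergence in the whole space). *For every finite-energy weak solution of (6.1), $\vartheta(t)$ converges weakly in $L^1(\mathbb R^3)$, as $t\to\infty$, to a radial function of the same mass.*

*Proof.* The potential $N*\vartheta$ is uniformly bounded. The energy inequality therefore bounds $\int\vartheta|x|^2$ uniformly in time and gives $\nabla v\in L^2((0,\infty)\times\mathbb R^3)$.

In particular $x\vartheta\in L^{6/5}$, so that $x\times\nabla V=\operatorname{curl}\,N*(x\vartheta)\in L^2$. Thus (3.1) holds with $\rho_*=\rho_{\rm a}$. The momentum equation gives $\mathcal R(\rho)\le C\|\nabla v\|_2$, and Theorem 4.1 yields
$$
\|\nabla_SV\|_2\le C\|\nabla v\|_2 . \tag{6.2}
$$

The family $\vartheta(t)$ is bounded and tight, hence weakly precompact in $L^1$. As in Step 4 above, every cluster point is attained along times at which $\|\nabla v\|_2\to0$. By (6.2), it is radial.

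Let $\eta\in C_c^\infty(0,\infty)$. The flux of $v$ through each sphere vanishes, and $v$ is orthogonal to compactly supported gradients. By (2.7) and (6.2),
$$
\Big|\frac d{dt}\int\vartheta\,\eta(r)\Big|=\Big|\int\eta'\,\Delta w\,v^r-\int v\cdot\nabla(\eta'w_r)\Big|\le C_\eta\|\nabla v\|_2^2 .
$$
Hence $\int\vartheta\,\eta(r)$ converges. These limits determine a radial function uniquely, so there is only one cluster point. ∎
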